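\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\bM}{\mathbf M}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\lrho}{\underline{\rho}}
\newcommand{\urho}{\overline{\rho}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\title[Escape rate and extremal index]{A short proof that the localized escape rate is the extremal index}
\author{Claude}
\date{Autonomous unpublished manuscript}

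\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Davis, Haydn and Yang that the localized escape rate of a $\phi$-mixing system at a null set equals the extremal index. The proof compares the tails of the return and entry times, uniformly in time, and works for every summable mixing rate. We also show by an example that the theorem has to be understood in terms of upper and lower escape rates.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A measure preserving system becomes an open system when a subset $U$ of its phase space is declared to be a hole and orbits are discarded on reaching it. If the system mixes well, the surviving mass decays exponentially, and the exponent is called the escape rate; see \cite{DY} for a survey. For a small hole one expects this rate to be the measure of the hole times the extremal index, a factor that accounts for the clustering of visits.

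For holes that shrink to a point, results of this type are due to Bunimovich and Yurchenko \cite{BY}, Keller and Liverani \cite{KL}, Ferguson and Pollicott \cite{FP}, and Bruin, Demers and Todd \cite{BDT}. The last three papers rely on transfer operators. Approaches through mixing conditions appear in \cite{FFT,Z}, and for $\phi$-mixing measures in the work of Haydn and Yang \cite{HY}. Davis, Haydn and Yang \cite[Theorem~A]{DHY} then treated holes that shrink to a general null set, under polynomial $\phi$-mixing. Shaabanian \cite{S} applied their lemmas to the intermediate time scales introduced in \cite{BDT}.

The proof in \cite{DHY} has two stages. In the first, an approximate factorization of the survival probability over long blocks is iterated, which reduces the problem to the probability of an entry during one block. In the second, that block is cut into smaller ones, whose interactions are estimated and whose entry probabilities are supplied by a lemma of Haydn and Vaienti \cite{HV} on clusters of visits.

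Here both stages are replaced by one estimate. By invariance of the measure $\mu$, the fraction of the survivors at time $t$ that is lost in the next step equals
$$
\mu(U)\,\frac{\mu_U(\tau_U>t)}{\mu(\tau_U>t)},
$$
where $\tau_U$ is the entry time. We show that the quotient is close to the extremal index for all large $t$ at once. To do so we open a single gap of length $g$ near time zero. Each resulting error is a small multiple of $\mu(\tau_U>t-g)$, and a short induction shows that this is at most $2\mu(\tau_U>t)$. The upper and the lower bound for the escape rate come from the same inequality, and no outside result is used. The hypotheses also become weaker, and all time scales are covered together.

Several ingredients have a history. The use of the difference between return and entry time tails to prove exponential laws goes back to Hirata, Saussol and Vaienti \cite{HSV}. The closest estimate we know of is that of Abadi and Vergne \cite[Proposition~4.1(b)]{AV}; see also \cite{AAG}. It compares the two tails for a single cylinder up to an \emph{additive} error, whereas escape rates call for an error \emph{relative} to the exponentially small tail. Representing a cluster by its last visit is an idea of O'Brien \cite{OB}, used for dynamical systems in \cite{FFT}. Short returns are bounded by means of cylinders of half the length, as in \cite{DHY}. Finally, the induction that makes the error relative is modelled on the proof of the Lov\'asz local lemma \cite{EL}.

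\section{Statement of results}\label{s.results}

Let $T:\bM\to\bM$ preserve a probability measure $\mu$, and let $\cA$ be a finite or countable measurable partition of $\bM$. The atoms of $\cA^m=\bigvee_{j=0}^{m-1}T^{-j}\cA$ are the $m$-cylinders, and $\cF$ denotes the $\sigma$-algebra generated by all cylinders.

\begin{definition}
The measure $\mu$ is \emph{right $\phi$-mixing} if there is a non-increasing sequence $\phi(k)\to0$ such that
\begin{equation}\label{e.mix}
|\mu(E\cap T^{-m-k}F)-\mu(E)\mu(F)|\le\phi(k)\mu(F)
\end{equation}
whenever $m,k\ge1$, $E\in\sigma(\cA^m)$ and $F\in\cF$. Replacing the right-hand side by $\phi(k)\mu(E)$ defines \emph{left $\phi$-mixing}, and replacing it by $\psi(k)\mu(E)\mu(F)$ defines \emph{$\psi$-mixing}.
\end{definition}

For a set $U$ of positive measure, let $\mu_U$ be the conditional measure on $U$ and let $\tau_U(x)=\inf\{j\ge1:T^jx\in U\}$. The \emph{lower} and \emph{upper escape rates} are
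$$
\lrho(U)=\liminf_{t\to\infty}\frac{|\log\mu(\tau_U>t)|}{t},\qquad
\urho(U)=\limsup_{t\to\infty}\frac{|\log\mu(\tau_U>t)|}{t}.
$$
If they agree, their common value is the \emph{escape rate} $\rho(U)$.

\subsection{Local escape rate for unions of cylinders}
Write $U^j$ for the union of the $j$-cylinders that meet $U$. If $U\in\sigma(\cA^\kappa)$, then $U^j=U$ for $j\ge\kappa$.

\begin{definition}\label{d.adm}
A sequence of sets $U_n\in\sigma(\cA^{\kappa_n})$ of positive measure, with $\kappa_n\ge1$, is \emph{admissible} if
\begin{enumerate}
\item $\kappa_n\mu(U_n)\to0$;
\item $\mu(U_n^j)\le\mu(U_n)+\omega(j)$ for all $n,j\ge1$, where $\omega\ge0$ and $\sum_j\omega(j)<\infty$.
\end{enumerate}
\end{definition}

The \emph{good neighborhood systems} of \cite{DHY} are the admissible sequences that are nested and satisfy $\kappa_n\nearrow\infty$, $\kappa_n\mu(U_n)^\varepsilon\to0$ for some $\varepsilon\in(0,1)$, and $\omega(j)=Cj^{-p'}$ for some $p'>1$.

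We say that $\{U_n\}$ \emph{has an extremal index} if $\alpha_1(K)=\lim_n\mu_{U_n}(\tau_{U_n}>K)$ exists for all large $K$. These numbers do not increase with $K$, so the extremal index
$$
\alpha_1=\lim_{K\to\infty}\alpha_1(K)
$$
is then well defined. Below, $\lim_{n,t\to\infty}$ is the limit as $\min\{n,t\}\to\infty$, with no relation imposed between the integers $n$ and $t$.

\begin{main}\label{m.escape}
Let $\mu$ be right $\phi$-mixing with $\sum_k\phi(k)<\infty$, and let $\{U_n\}$ be an admissible sequence with extremal index $\alpha_1$. Then
\begin{equation}\label{e.joint}
\lim_{n,t\to\infty}\frac{|\log\mu(\tau_{U_n}>t)|}{t\,\mu(U_n)}=\alpha_1 .
\end{equation}
In particular, the localized escape rate exists and equals $\alpha_1$, that is,
\begin{equation}\label{e.local}
\lim_{n\to\infty}\frac{\lrho(U_n)}{\mu(U_n)}
=\lim_{n\to\infty}\frac{\urho(U_n)}{\mu(U_n)}=\alpha_1 .
\end{equation}
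\end{main}

\begin{remark}\label{r.compare}
Theorem~A of \cite{DHY} assumes that $\phi(k)\le Ck^{-p}$ with $p>1$, that $\{U_n\}$ is a good neighborhood system, and that the limits
$$
\hat\alpha_\ell=\lim_{K\to\infty}\lim_{n\to\infty}
\mu_{U_n}(\text{at least $\ell-1$ returns to $U_n$ by time $K$})
$$
exist and satisfy $\sum_\ell\ell\hat\alpha_\ell<\infty$. These assumptions imply ours. Of the last one we need only the existence of $\hat\alpha_2=1-\alpha_1$.

The conclusion in \cite{DHY} is $\rho(U_n)/\mu(U_n)\to\alpha_1$, where $\rho(U_n)$ is defined on the condition that the limit in $t$ exists. Under that condition this is exactly \eqref{e.local}, which also holds without it. The condition does not follow from the assumptions of \cite{DHY}: see Proposition~\ref{p.example}.
\end{remark}

For $\psi$-mixing measures the limits in $t$ do exist.

\begin{maincor}\label{c.psi}
Let $\mu$ be $\psi$-mixing with $\sum_k\psi(k)<\infty$, and let $\{U_n\}$ be an admissible sequence with extremal index $\alpha_1$. Then each $\rho(U_n)$ exists, and $\rho(U_n)/\mu(U_n)\to\alpha_1$.
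\end{maincor}

A mixing Gibbs--Markov map is $\psi$-mixing for its Markov partition, with $\psi$ decaying exponentially \cite[Section~1]{AD}. Thus the corollary gives \cite[Theorem~B]{DHY}, where mixing is implicitly assumed.

\subsection{Return times and the conditional escape rate}
Theorem~\ref{m.escape} is obtained by averaging the following statement over $t$.

\begin{main}\label{m.ratio}
Under the assumptions of Theorem~\ref{m.escape},
$$
\lim_{n,t\to\infty}\frac{\mu_{U_n}(\tau_{U_n}>t)}{\mu(\tau_{U_n}>t)}=\alpha_1 .
$$
\end{main}

The lower and upper \emph{conditional escape rates} are defined like $\lrho(U)$ and $\urho(U)$, with $\mu_U$ in place of $\mu$.

\begin{maincor}\label{c.cond}
Under the assumptions of Theorem~\ref{m.escape} we have $\alpha_1>0$. For large $n$, the lower and upper conditional escape rates of $U_n$ equal $\lrho(U_n)$ and $\urho(U_n)$. Hence they too satisfy \eqref{e.local}.
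\end{maincor}

\subsection{Organization of the paper}
Section~\ref{s.prelim} fixes notation and records some elementary inequalities. Theorems~\ref{m.escape} and~\ref{m.ratio} are proved in Sections~\ref{s.gap} and~\ref{s.proof}, and nothing after that is needed for them. Section~\ref{s.other} deals with other mixing conditions and Section~\ref{s.cond} with the conditional escape rate. Section~\ref{s.example} contains the example.

\section{Preliminaries}\label{s.prelim}

\subsection{Return and entry times}
Fix $U\in\sigma(\cA^\kappa)$ with $u=\mu(U)>0$. For $t\in\ZZ$ put
$$
A_t=\{\tau_U>t\},\qquad B_t=U\cap A_t,\qquad a_t=\mu(A_t),\qquad b_t=\mu(B_t).
$$
Both sequences are non-increasing, and $A_t=\bM$ for $t\le0$. For $t\ge0$ the sets $A_t$ and $B_t$ belong to $\sigma(\cA^{t+\kappa})$. For $j\ge0$, the set $T^{-j}A_{t-j}$ consists of the points that do not visit $U$ during the (possibly empty) time interval $(j,t]$.

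For $t\ge0$ we have $A_{t+1}=T^{-1}(A_t\setminus U)$, which gives the classical identity
\begin{equation}\label{e.kac}
a_t-a_{t+1}=b_t\qquad(t\ge0).
\end{equation}
For $t<0$ the left-hand side vanishes. Summing $g$ consecutive differences, we get
\begin{equation}\label{e.diff}
0\le a_{t-g}-a_t\le g\,b_{t-g}\qquad(t\in\ZZ,\ g\ge1).
\end{equation}

\subsection{Short returns}
Let $j\ge2$ and $F\in\cF$. Applying \eqref{e.mix} to $E=U^{\floor{j/2}}\supset U$ gives
\begin{equation}\label{e.short}
\mu(U\cap T^{-j}F)\le e_j\,\mu(F),\qquad\text{where } e_j=\mu(U^{\floor{j/2}})+\phi(\floor{j/2}).
\end{equation}
If $U$ is one of the sets $U_n$ in Theorem~\ref{m.escape}, then for $1\le K\le g$
\begin{equation}\label{e.tail}
\sum_{j=K+1}^{g}e_j\le gu+R_K,\qquad\text{where } R_K=\sum_{j>K}\bigl(\omega(\floor{j/2})+\phi(\floor{j/2})\bigr).
\end{equation}
The number $R_K$ does not depend on $n$, and $R_K\to0$ as $K\to\infty$.

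\section{Escape rate for unions of cylinders}

\subsection{The gap argument}\label{s.gap}
We keep $U$ fixed and assume that $\mu$ is right $\phi$-mixing. The first lemma says that ignoring $g$ time steps at most doubles the survival probability, however small that probability is.

\begin{lemma}\label{l.double}
Let $g>\kappa$ be an integer with $gu\le1/8$ and $\phi(g-\kappa)\le u$. Then for all $t\in\ZZ$,
$$
a_{t-g}\le2a_t\qquad\text{and}\qquad b_t\le4u\,a_t .
$$
In particular, $a_t>0$ for all $t$.
\end{lemma}

\begin{proof}
Since $B_t\subset U\cap T^{-g}A_{t-g}$, inequality \eqref{e.mix} gives
\begin{equation}\label{e.crude}
b_t\le(u+\phi(g-\kappa))\,a_{t-g}\le2u\,a_{t-g}\qquad(t\in\ZZ).
\end{equation}
So it suffices to prove that $a_{t-g}\le2a_t$. This is trivial for $t\le0$. If it holds with $t-g$ in place of $t$, then \eqref{e.diff} and \eqref{e.crude} yield
$$
a_{t-g}-a_t\le g\,b_{t-g}\le2gu\,a_{t-2g}\le4gu\,a_{t-g}\le\tfrac12a_{t-g},
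$$
so it holds for $t$.
\end{proof}

\begin{lemma}\label{l.ratio}
Let $K\ge1$ and $g>K+\kappa$ be integers with $gu\le1/8$ and $\phi(g-K-\kappa)\le u$. Then for all $t\ge K$,
$$
\left|\frac{\mu_U(\tau_U>t)}{\mu(\tau_U>t)}-\mu_U(\tau_U>K)\right|
\le8\sum_{j=K+1}^ge_j+\frac{2\phi(g-K-\kappa)}{u}+8gu .
$$
\end{lemma}

\begin{proof}
Let $G=B_K\cap T^{-g}A_{t-g}$, the set obtained from $B_t$ by allowing visits to $U$ during $(K,g]$. For a point of $G\setminus B_t$, the last visit up to time $t$ occurs at some $j\in(K,g]$. Therefore
$$
B_t\subset G\subset B_t\cup\bigcup_{j=K+1}^g\bigl(U\cap T^{-j}B_{t-j}\bigr).
$$
Since $b_{t-j}\le b_{t-g}$ for $j\le g$, $B_K\in\sigma(\cA^{K+\kappa})$ and $b_K\le u$, we have
\begin{align*}
|b_t-\mu(G)|&\le b_{t-g}\sum_{j=K+1}^ge_j&&\text{by \eqref{e.short}},\\
|\mu(G)-b_Ka_{t-g}|&\le\phi(g-K-\kappa)\,a_{t-g}&&\text{by \eqref{e.mix}},\\
|b_Ka_{t-g}-b_Ka_t|&\le gu\,b_{t-g}&&\text{by \eqref{e.diff}}.
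\end{align*}
Lemma~\ref{l.double} applies because $\phi$ is non-increasing. It gives $a_{t-g}\le2a_t$ and $b_{t-g}\le4u\,a_{t-g}\le8u\,a_t$. Now add the three inequalities and divide by $u\,a_t$.
\end{proof}

\subsection{Proof of Theorems~\ref{m.escape} and~\ref{m.ratio}}\label{s.proof}
Write $u_n=\mu(U_n)$. Admissibility implies that $u_n\to0$.

\begin{proof}[Proof of Theorem~\ref{m.ratio}]
Fix $K\ge8$ for which $\alpha_1(K)$ exists, and put
$$
g_n=\floor{1/(Ku_n)},\qquad m_n=g_n-K-\kappa_n .
$$
Then $g_nu_n\le1/K\le1/8$. Also $m_nu_n\to1/K$, because $\kappa_nu_n\to0$; in particular $m_n\to\infty$. As $\phi$ is monotone and summable, $m\phi(m)\to0$, and hence $\phi(m_n)/u_n\to0$. So both lemmas apply to $U_n$ and $g_n$ when $n$ is large. By Lemma~\ref{l.ratio} and \eqref{e.tail},
$$
\limsup_{n\to\infty}\ \sup_{t\ge K}
\left|\frac{\mu_{U_n}(\tau_{U_n}>t)}{\mu(\tau_{U_n}>t)}-\alpha_1\right|
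\le|\alpha_1(K)-\alpha_1|+\frac{16}{K}+8R_K .
$$
The right-hand side tends to zero as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{m.escape}]
Take $U=U_n$ and put $h_s=b_s/a_s$. By \eqref{e.kac},
$$
a_t=\prod_{s=0}^{t-1}(1-h_s).
$$
Let $\varepsilon>0$. By Lemma~\ref{l.double} and Theorem~\ref{m.ratio}, there is an $N$ such that for $n\ge N$ we have $0\le h_s\le4u_n\le\frac12$ for all $s$, and $|h_s/u_n-\alpha_1|\le\varepsilon$ for $s\ge N$. Since $|\log(1-h)+h|\le h^2$ on $[0,\frac12]$, it follows that for $n\ge N$ and $t\ge1$
$$
\left|\frac{|\log a_t|}{t\,u_n}-\alpha_1\right|
\le16u_n+\frac1t\sum_{s=0}^{t-1}\left|\frac{h_s}{u_n}-\alpha_1\right|
\le16u_n+\frac{4N}{t}+\varepsilon .
$$
This proves \eqref{e.joint}. Letting first $t\to\infty$, then $n\to\infty$ and then $\varepsilon\to0$ gives \eqref{e.local}.
\end{proof}

\subsection{Other mixing conditions}\label{s.other}

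\begin{proof}[Proof of Corollary~\ref{c.psi}]
The measure is right $\phi$-mixing with $\phi=\psi$, so only the existence of $\rho(U)$ for $U\in\sigma(\cA^\kappa)$ has to be checked. This is a standard subadditivity argument; compare \cite{Z}. Put $d=\kappa+1$ and $C=1+\psi(1)$. For $s,t\ge0$ we have $A_{s+d+t}\subset A_s\cap T^{-s-d}A_t$, and so $a_{s+d+t}\le Ca_sa_t$. Thus the sequence $(Ca_{t-d})_{t\ge d}$ is submultiplicative, and $\frac1t\log a_t$ converges in $[-\infty,0]$ by Fekete's lemma.
\end{proof}

\begin{remark}
If $\mu$ is left $\phi$-mixing, then the time reversal of the stationary process of $\cA$-names is right $\phi$-mixing. Reversing the process together with the words that make up $U$ does not change $a_t$, and by \eqref{e.kac} it does not change $b_t$. So Theorems~\ref{m.escape} and~\ref{m.ratio} also hold for left $\phi$-mixing measures, provided that for $j<\kappa_n$ the set $U_n^j$ in Definition~\ref{d.adm} is formed from the last $j$ symbols of these words instead of the first $j$.
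\end{remark}

\section{The conditional escape rate}\label{s.cond}

Equality of the conditional and the ordinary escape rate, when one of them exists, is \cite[Theorem~F]{DHY}. For single cylinders, a positivity statement related to the one below is \cite[Theorem~2]{AAG}.

\begin{proof}[Proof of Corollary~\ref{c.cond}]
Choose $L\ge1$ with $R_L<1$, and let $K>L$ and $U=U_n$. For $x\in U$, let $j$ be the last time in $[0,K]$ with $T^jx\in U$. If $j\le L$, then $x\in T^{-j}B_{K-L}$. Otherwise $x\in U\cap T^{-j}U$ with $L<j\le K$. By \eqref{e.short} and \eqref{e.tail},
$$
u_n\le(L+1)\,b_{K-L}+u_n(Ku_n+R_L).
$$
Divide by $u_n$, and let $n\to\infty$ and then $K\to\infty$. This gives $1\le(L+1)\alpha_1+R_L$, so $\alpha_1>0$.

The quotient in Theorem~\ref{m.ratio} therefore lies in $[\alpha_1/2,2]$ once $n$ and $t$ are large. Hence its numerator and denominator have the same lower and upper exponential rates.
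\end{proof}

\section{An example}\label{s.example}

The following example satisfies all the assumptions of \cite[Theorem~A]{DHY}, yet none of its holes has an escape rate. A related phenomenon is the failure of the large deviation principle for some Doeblin chains, shown by Bryc and Dembo \cite{BD}.

\begin{proposition}\label{p.example}
There are a one-sided shift over a compact countable alphabet, an invariant measure that is right $\phi$-mixing with $\phi(k)\le Ck^{-2}$, and a good neighborhood system $\{U_n\}$ with $\hat\alpha_\ell=0$ for all $\ell\ge2$, such that $\lrho(U_n)<\urho(U_n)$ for every $n$.
\end{proposition}

\begin{proof}
Choose $J\subset\NN$ such that each of $J$ and $\NN\setminus J$ contains the integer interval $[r,2r^2]$ for infinitely many $r$. Let $Z_k,V_k$, $k\ge0$, be independent random variables with values in $\NN_0=\{0,1,\dots\}$ and
$$
\PP(Z_k\ge m)=2^{-m},\qquad\PP(V_k\ge m)=16^{-m}.
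$$
Define
$$
D_k=\min\{j\ge1:Z_{k+j}\ge V_k\},\qquad
X_k=\begin{cases}\max\{Z_k,V_k\}&\text{if }D_k\in J,\\ Z_k&\text{otherwise.}\end{cases}
$$
Let $\mu$ be the law of the stationary process $(X_k)$ on $\bM=(\NN_0\cup\{\infty\})^{\NN_0}$. Let $T$ be the shift, $\cA$ the partition by the coordinate $x_0$, and $U_n=\{x_0\ge n\}$ for $n\ge1$.

\smallskip
\emph{Mixing.} Given $V_0=m$, the variable $D_0$ is geometric with parameter $2^{-m}$, so its third moment is at most $6\cdot8^m$. Hence $\EE D_0^3<\infty$. Let $E$ be an event determined by $X_0,\dots,X_{m-1}$, let $F$ be determined by $(X_i)_{i\ge m+k}$, and put
$$
H=\{i+D_i\ge m+k\text{ for some }0\le i<m\}.
$$
Both $H$ and $E\setminus H$ are determined by $(Z_i,V_i)_{i<m+k}$, so each of them is independent of $F$. Therefore
$$
|\PP(E\cap F)-\PP(E)\PP(F)|=|\PP(E\cap H\cap F)-\PP(E\cap H)\PP(F)|\le\PP(H)\PP(F).
$$
Moreover $\PP(H)\le\sum_{j>k}\PP(D_0\ge j)\le Ck^{-2}$ by Markov's inequality.

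\smallskip
\emph{The holes.} The sets $U_n$ are nested, $U_n^j=U_n$ for all $j$, and $2^{-n}\le\mu(U_n)\le2^{1-n}$. So they form a good neighborhood system with $\kappa_n=n$. The variables $\max\{Z_k,V_k\}$ are independent and dominate the $X_k$, which gives $\mu(U_n\cap T^{-j}U_n)\le4^{1-n}$ for $j\ge1$. Thus $\mu_{U_n}(\tau_{U_n}\le K)\le4K2^{-n}$, and $\hat\alpha_\ell=0$ for $\ell\ge2$.

\smallskip
\emph{The two rates.} Fix $n$, so that $a_t=\PP(X_1,\dots,X_t<n)$. Put $q=2^{-n}$ and $v=16^{-n-1}$. Then $\PP(V_k>n)=v$ and $\PP(V_k=n)=15v\le q$. Let $t=r^2$.

Suppose first that $[r,2r^2]$ is disjoint from $J$. Consider the event
$$
Z_1,\dots,Z_{t+r-1}<n\le Z_{t+r},\qquad V_1,\dots,V_t\le n .
$$
On it, every $k\in[1,t]$ with $V_k=n$ has $D_k=t+r-k\notin J$. So $X_1,\dots,X_t<n$, and
$$
a_t\ge q(1-q)^{t+r}(1-v)^t .
$$

Suppose next that $[r,2r^2]\subset J$, and that $X_1,\dots,X_t<n$. Then $Z_1,\dots,Z_t<n$. If $Z_i\ge n$ for some $i\in(t,2t]$, then no $k\in[1,t-r]$ has $V_k=n$, since such a $k$ would have $D_k\in[r,2t]\subset J$ and hence $X_k\ge n$. Consequently
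$$
a_t\le(1-q)^{2t}+(1-q)^t(1-15v)^{t-r}\le2(1-q)^t(1-15v)^{t-r}.
$$

Letting $r\to\infty$ in each of the two cases, we obtain
\[
\lrho(U_n)\le-\log\bigl((1-q)(1-v)\bigr)<-\log\bigl((1-q)(1-15v)\bigr)\le\urho(U_n).\qedhere
\]
\end{proof}

\end{document}
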